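\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp well-posedness of the periodic Zakharov system]
{Weighted Shell-Type Estimates and the Sharp Range of Well-Posedness
for the Periodic Zakharov System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all pairs $(s,l)$ for which the Zakharov system on a
rectangular torus of dimension $d\ge5$ is locally well-posed in
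$H^s\times H^l\times H^{l-1}$ with an analytic flow map. The range is
the same as on $\R^d$, and it contains the scaling-critical pair
$(\frac{d-3}2,\frac{d-4}2)$. The proof treats the wave as a weight for
the Schr\"odinger flow. After localizing in frequency and energy, we
handle the large values of the weight by the circle method, and the
small values by decoupling and a lattice point count on spheres.

The same argument gives the range for $d=3$ up to two boundary
segments. For $d=4$ it lowers the known threshold on the line
$l=s-\frac12$ from $\frac34$ to $\frac{83}{120}$.
\end{abstract}
\maketitle

\section{Introduction}

The Zakharov system \cite{Zak} describes Langmuir waves in a plasma. It
is a basic example of a dispersive system that couples two dispersion
relations through a nonlinearity with a derivative. It reads
\begin{equation}\label{Z}
i\partial_tu+\Delta u=nu,\qquad \partial_t^2n-\Delta n=\Delta|u|^2,
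\end{equation}
with $u$ complex, $n$ real, and
\[
(u,n,\partial_tn)|_{t=0}\in H^{s,l}:=H^s\times H^l\times H^{l-1}.
\]
On $\R^d$, the low-regularity theory goes back to Bourgain--Colliander
\cite{BC} and Ginibre--Tsutsumi--Velo \cite{GTV}. The latter identified
the critical pair $(s,l)=(\frac{d-3}2,\frac{d-4}2)$. For $d\ge4$,
Kato--Tsugawa \cite{KaT} reached this pair for small data; see also
\cite{BGHN}.

The Euclidean problem in these dimensions was completed by Candy, Herr
and Nakanishi \cite{CHN}. For $\gamma\in\R$, let $\mathcal R(\gamma)$ be
the set of pairs $(s,l)$ such that
\begin{equation}\label{region}
\begin{gathered}
l\ge\gamma,\qquad 2s-l\ge\gamma+1,\qquad l-1\le s\le l+2,\\
(s,l)\ne(\gamma+2,\gamma),\ (\gamma+2,\gamma+3).
\end{gathered}
\end{equation}
\begin{itemize}
\item On $\R^d$ with $d\ge4$, the system \eqref{Z} is locally
well-posed in $H^{s,l}$ with a real-analytic flow map if and only if
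$(s,l)\in\mathcal R(\frac d2-2)$.
\end{itemize}
Their proof relies on the lossless endpoint Strichartz estimate, which
is not available on a torus.

From now on we work on a fixed rectangular torus, rational or not,
\[
\T^d:=\prod_{j=1}^d(\R/\lambda_j\Z),\qquad\text{with frequency lattice}
\qquad\Lambda:=\prod_{j=1}^d2\pi\lambda_j^{-1}\Z .
\]
The case $d=1$ was treated by Bourgain \cite{B94} and Takaoka
\cite{Tak}, and the case $d\ge2$ was first studied by Kishimoto
\cite{Kis}. For $d\ge3$ he proved well-posedness when $0\le s-l\le1$
and $2s\ge l+\frac d2>d-1$. He also showed that the flow cannot be
$C^2$ unless
\begin{equation}\label{Kishi}
\max\{0,s-2\}\le l\le\min\{2s-1,s+1\},
\end{equation}
and he left open the gap between these two ranges.

Kinoshita, Nakamura and Sanwal \cite{KNS} narrowed this gap by proving
a decoupling inequality for the paraboloid over a thin shell. Their
result is as follows.

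\begin{thm}[\cite{KNS}]\label{thm:KNS}
The system \eqref{Z} is locally well-posed in $H^{s,s-1/2}$ for
$s>s_0$, where $s_0=\frac12$ if $d=3$, $s_0=\frac34$ if $d=4$, and
$s_0=\frac{d-3}2$ if $d\ge5$.
\end{thm}

Decoupling loses $\e$ derivatives, so it cannot by itself reach the
critical pair. Wang \cite{Wang} recently showed that shell-type
estimates on the torus can be stronger than those given by decoupling.
He localizes the high-frequency factor to a cube and an energy interval
whose size is the low frequency. Each piece then lies in a strip, and
he estimates it by the circle method. We apply this idea to the
interaction between a Schr\"odinger solution and a wave, in order to
close Kishimoto's gap in high dimensions.

We say that \eqref{Z} is \emph{analytically well-posed} in $H^{s,l}$ if
every datum has a neighborhood and a time $T>0$ with the following
properties. Each datum in the neighborhood gives a solution in
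$C([0,T];H^{s,l})$. The solution is unique in an auxiliary space
containing all smooth solutions, and it depends real-analytically on
the datum. The result of \cite{CHN} and Theorem~\ref{thm:KNS} suggest
the following answer to Kishimoto's problem.

\begin{conj}\label{conj}
Let $d\ge5$. The system \eqref{Z} on $\T^d$ is analytically well-posed
in $H^{s,l}$ if and only if $(s,l)\in\mathcal R(\frac d2-2)$.
\end{conj}

\begin{thm}\label{main}
Conjecture~\ref{conj} holds on every rectangular torus. Outside
$\mathcal R(\frac d2-2)$, the flow for smooth data has no $C^2$
extension to a neighborhood of the origin.
\end{thm}

In particular, \eqref{Z} is locally well-posed for large data at the
critical regularity. In lower dimensions we obtain the following.

\begin{thm}\label{low}
Put $\gamma_3:=0$ and $\gamma_4:=\frac{23}{120}$. For $d\in\{3,4\}$,
the system \eqref{Z} on $\T^d$ is analytically well-posed in $H^{s,l}$
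whenever
\[
l>\gamma_d,\qquad 2s-l>1+\gamma_d,\qquad l-1\le s\le l+2 .
\]
\end{thm}

\begin{rem}
Theorem~\ref{low} is not a complete answer. For $d=3$ it matches
\eqref{Kishi} except on the lines $l=0$ and $l=2s-1$, which we do not
treat. For $d=4$ it improves $s>\frac34$ in Theorem~\ref{thm:KNS} to
$s>\frac{83}{120}$, while the critical value is $\frac12$.
\end{rem}

For the rest of the paper, fix $\gamma$ with
\begin{equation}\label{gamma}
\gamma>\gamma_d\quad(d=3,4),\qquad \gamma=\tfrac d2-2\quad(d\ge5).
\end{equation}
Both theorems come from the next estimate, in the refined form given in
Proposition~\ref{prop:weights}.

\begin{thm}\label{weighted}
There is $c>0$ such that, for dyadic $M\lesssim N$,
\[
\int_0^1\!\!\int_{\T^d}|e^{-it|D|}P_Mg|\,|e^{it\Delta}P_Nf|^2\,dx\,dt
\lesssim M^\gamma\Big(\frac MN+\frac1M\Big)^c\|g\|_2\|f\|_2^2 .
\]
\end{thm}

\begin{rem}
For comparison, when $M\sim N$ and $d\ge6$, the sharp $L^2$ bilinear
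estimate of \cite{Wang} bounds this integral by $M^{(d-3)/2}$. This is
half a derivative above scaling, so the dispersion of the wave must be
used as well. H\"older's inequality, shell decoupling and the wave
Strichartz estimate give $M^{d/2-2+\e}$ for $d\ge5$, and $M^{1/4+\e}$
for $d=4$. In dimension five both linear estimates are then used at
their critical exponent. To remove the $\e$ there, and to gain a power
in dimension four, we show that they cannot be saturated on the same
set. A gain of the form $(M/N+1/M)^c$ was first used by
Herr--Tataru--Tzvetkov \cite{HTT}; see also \cite{KV}.
\end{rem}

\medskip\noindent\textbf{Organization.}
Section~\ref{sec:red} collects the known estimates that we use.
Section~\ref{sec:frame} reduces Theorem~\ref{weighted} to four
assertions, which are proved in Section~\ref{sec:proof}.
Section~\ref{sec:tri} builds the function spaces, and
Section~\ref{sec:lwp} proves well-posedness in $\mathcal R(\gamma)$.
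The examples showing that the range is sharp are in
Section~\ref{sec:sharp}.

\medskip\noindent\textbf{Notation.}
\begin{itemize}
\item $L,M,N,Q$ are dyadic numbers $\ge1$, and $|D|:=(-\Delta)^{1/2}$.
\item $P_N$ is the sharp projection to $N/2<|\xi|\le N$, and
$\mathcal A_N:=\{N/4\le|\xi|\le2N\}$. For $N=1$ the lower bounds are
dropped. We often write $u_N$ for $P_Nu$.
\item $p:=\frac{2(d+1)}{d-1}$, $\ \eta:=\frac MN+\frac1M$, and
$e(y):=e^{2\pi iy}$.
\item Implicit constants may depend on the torus, on the exponents, and
on an arbitrarily small $\e>0$. The small constant $c>0$ and the large
constant $C$ may change from line to line.
\item Sets and functions on $\R\times\T^d$ are identified with their
periodic lifts. Mixed norms $L^qL^r$ have the time variable outside.
\end{itemize}

\section{Preliminary reductions}\label{sec:red}

Let $b$ be the mean of $\partial_tn(0)$. Replacing $(u,n)$ by
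$(e^{ibt^2/2}u,\,n-bt)$, we may assume $b=0$. Then
$w:=n+i|D|^{-1}\partial_tn$ turns \eqref{Z} into the equivalent system
\begin{equation}\label{Z1}
(i\partial_t+\Delta)u=nu,\qquad (i\partial_t-|D|)w=|D||u|^2,\qquad
n=\re w,
\end{equation}
with data $(u_0,w_0)\in H^s\times H^l$.

Let $0<T\le1$. Functions on $[0,T)$ are extended by zero. For a
right-continuous $v:[0,T)\to L^2(\T^d)$, set
\[
\|v\|_{V^2}:=\sup_t\|v(t)\|_2+
\sup_{t_0<t_1<\cdots}\Big(\sum_k\|v(t_{k+1})-v(t_k)\|_2^2\Big)^{1/2}.
\]
Put $\|u\|_{V^2_S}:=\|e^{-it\Delta}u\|_{V^2}$ and
$\|w\|_{V^2_W}:=\|e^{it|D|}w\|_{V^2}$. An \emph{$m$-atom} is a sum
$\sum_k\mathbf 1_{I_k}(t)W_k$, where the intervals $I_k$ are disjoint
and the $W_k$ are free solutions with $\sum_k\|W_k(0)\|_2^m\le1$. We use
three facts from \cite[Section 2]{HHK}, valid for both flows.
\begin{itemize}
\item[(V1)] If $m>2$, a function of $V^2$ norm one is a series of
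$m$-atoms whose coefficients have $\ell^1$ norm $O(1)$.
\item[(V2)] A continuous seminorm bounded by $A$ on $2$-atoms and by
$A'\ge A$ on $3$-atoms is $O(A\log(2A'/A))$ on the unit ball of $V^2$.
\item[(V3)] The part of $u$ with space-time frequencies in
$|\tau+|\xi|^2|\ge\mu$ has $L^2L^2$ norm
$O(\mu^{-1/2}\|u\|_{V^2_S})$. The same holds for $w\in V^2_W$ and the
region $|\tau+|\xi||\ge\mu$.
\end{itemize}

We next record three linear estimates. Given $M$, divide
$[0,1)\times\T^d$ into $M^{d+1}$ congruent \emph{boxes} by cutting each
side into $M$ equal parts. A \emph{slice} is a set
$[\frac iM,\frac{i+1}M)\times\T^d$. For $w=P_Mw$, let $w^*$ be the
function equal on each box to the supremum of $|w|$ over that box.

\begin{lemma}\label{wave}
Let $2<q,r<\infty$ and $\frac2q+\frac{d-1}r\le\frac{d-1}2$. If $w=P_Mw$,
then
\[
\|w^*\|_{L^qL^r}\lesssim M^{\frac d2-\frac dr-\frac1q}\|w\|_{V^2_W},
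\qquad \|w^*\|_\infty\lesssim M^{d/2}\|w\|_{V^2_W}.
\]
\end{lemma}

\begin{proof}
The second bound is Bernstein's inequality. A free wave $W=P_MW$ has
space-time frequencies $O(M)$. Hence, with
$\chi_M(z):=M^{d+1}(1+M|z|)^{-d-2}$,
\begin{equation}\label{locconst}
W^*\lesssim|W|*\chi_M,\qquad (W^*)^2\lesssim|W|^2*\chi_M .
\end{equation}
So the first bound for $W$ follows from the wave Strichartz estimate
\cite{KT}, which holds on unit time intervals on $\T^d$ by finite speed
of propagation. For an $m$-atom with $m=\min\{q,r\}$ we have
$w^*\le(\sum_k(W_k^*)^m)^{1/m}$. Minkowski's inequality and (V1) finish
the proof.
\end{proof}

Let $M\lesssim N$. A \emph{block} is the set of
$k\in\Lambda\cap\mathcal A_N$ such that $k$ lies in a given cube of
side $M$ and $|k|^2$ lies in a given interval of length $M$. A
\emph{block solution} is a function $u=e^{it\Delta}f$ with $\|f\|_2=1$
and $\widehat f$ supported in a block. A block lies in a shell of
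thickness $O(1)$ and in a ball of radius $O(M)$. The localized shell
decoupling of \cite[Corollary 3.3, Theorem 1.7]{KNS} therefore gives
\begin{equation}\label{shell}
\|u\|_{L^p([0,1]\times\T^d)}\lesssim M^\e
\qquad\text{for every block solution }u,
\end{equation}
uniformly in $N$. The passage from decoupling to \eqref{shell} uses
only periodicity in space, so it is valid for all side lengths; see
\cite[Theorem A.1 and the proof of Corollary 1.6]{Wang}.

Finally, fix $\varphi\in C_c^\infty(\R)$ with $0\le\varphi\le1$ and
$\varphi=1$ on $[-4,4]$. Define
\[
g_M(t):=\sup_x\Big|\sum_{k\in\Lambda}\prod_{j=1}^d\varphi(k_j/M)\,
e^{i(k\cdot x-t|k|^2)}\Big|,\qquad \beta_j:=2\pi\lambda_j^{-2}.
\]
The sum is a product of $d$ one-dimensional sums. We bound it by the
$d$-th power of the largest one. Dirichlet's theorem and the Weyl bound
of \cite[Lemma 3.18]{B93}, see also \cite[Lemma 2.2]{KV}, then give
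\begin{equation}\label{weyl}
g_M(t)\lesssim M^d\sum_{j=1}^d\sum_{q\le M}\sum_{(a,q)=1}
\frac{\mathbf 1_{\{|\beta_jt-a/q|\le1/(qM)\}}}
{\big(q(1+M^2|\beta_jt-a/q|)\big)^{d/2}} .
\end{equation}
Each term contributes $O(M^{d-2}q^{-d/2})$ to the integral of $g_M$.
Thus
\begin{equation}\label{gL1}
\int_{-1}^1g_M\lesssim M^{d-2}\quad(d\ge5),\qquad
\int_{-1}^1g_M\lesssim M^{2+\e}\quad(d=3,4).
\end{equation}
If $M\ge2$, a term with $a\ne0$ meets $\{|t|\le4\mu\}$ only when
$|a|\lesssim q\mu$. So for $d\ge5$ and $0<\mu\le1$,
\begin{equation}\label{gdyadic}
\int_{\mu\le|t|\le4\mu}g_M\lesssim
M^{d-2}\big(\min\{\mu M^2,(\mu M^2)^{-1}\}+\mu\big).
\end{equation}

\section{Proof framework of Theorem \ref{weighted}}\label{sec:frame}

A \emph{weight} is a bounded measurable function $\omega\ge0$ on
$[0,1)\times\T^d$. Define
\[
h_N(\omega):=\sup\Big\{\iint\omega\,|e^{it\Delta}f|^2:\
\|f\|_2=1,\ \operatorname{supp}\widehat f\subset\mathcal A_N\Big\}.
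\]
Let $M\lesssim N$, $w=P_Mw$ and $\|w\|_{V^2_W}\le1$. If $d=3,4$, put
$\omega_0:=w^*$. If $d\ge5$, write
$w^*=\omega_0+\sum_\delta\omega_\delta$, where
\[
\omega_0:=w^*\mathbf 1_{\{w^*\le M^{d/2-3/5}\}},\qquad
\omega_\delta:=w^*\mathbf 1_{\{\delta M^{d/2}<w^*\le2\delta M^{d/2}\}},
\]
and $\delta=2^jM^{-3/5}\lesssim1$ with $j\ge0$. Theorem~\ref{weighted}
follows by summing the bounds below.

\begin{prop}\label{prop:weights}
We have $h_N(\omega_0)\lesssim M^{\gamma-c}$. If $d\ge5$, then also
\[
h_N(\omega_\delta)\lesssim M^\gamma(\delta\eta)^c,\qquad
\|\omega_\delta\|_{L^\infty L^1}\lesssim\delta^{-5/4}M^{-d/2}.
\]
\end{prop}

We may assume that $M$ is large. Steps 1--4 state the assertions that
we need, and Step 5 deduces the proposition from them.

\medskip\noindent\textbf{Step 1: Reduce to a single block.}

If $\omega$ is constant on each box, then
\begin{equation}\label{S1}
h_N(\omega)\lesssim\sup\Big\{\iint\omega|u|^2:\ u\text{ is a block
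solution}\Big\}.
\end{equation}
This is the localization of \cite[Section 5]{Wang}; related
localizations appear in \cite{Kis,KNS}. In the remaining steps, $u$ is
a block solution.

\medskip\noindent\textbf{Step 2: Estimate a block solution on a small
set.}

Let $d\ge5$ and $P,J\ge1$. Suppose that $E\subset[0,1)\times\T^d$ meets
at most $J$ slices, and that each time section of $E$ has measure
$O(PM^{-d})$. Then
\begin{equation}\label{S2}
\iint_E|u|^2\lesssim M^{-2}(PJ)^\e\Big(P^{2/5}+P^{4/5}\frac JM\Big).
\end{equation}
Since a block lies in a strip, it follows that
\begin{equation}\label{S2b}
\|u\|_\infty^2\lesssim M^{d-1}\eta^{1/10}.
\end{equation}
Neither bound loses a factor $M^\e$.

\medskip\noindent\textbf{Step 3: Estimate a wave on a set that is
sparse in planks.}

A \emph{plank} is a translate in $\R^{1+d}$ of a set
\[
\{(t,x):\ |t|\le1,\ |x\cdot\theta-t|\le M^{-1},\
|x-(x\cdot\theta)\theta|\le M^{-1/2}\},\qquad|\theta|=1.
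\]
Suppose that $E\subset[0,1)\times\T^d$ satisfies
$|E\cap\mathsf T|\le\rho|\mathsf T|$ for every plank $\mathsf T$. Then
every free wave $W=e^{-it|D|}P_Mg$ satisfies
\begin{equation}\label{S3}
\iint_E|W|^2\lesssim M^\e\rho^{\frac2{d+1}}\|g\|_2^2 .
\end{equation}

\medskip\noindent\textbf{Step 4: Estimate a block solution on a plank.}

For every plank $\mathsf T$,
\begin{equation}\label{S4}
\frac1{|\mathsf T|}\iint_{\mathsf T}|u|^2\lesssim M^\e F,\qquad
F:=M^{\frac14+\frac{(d-1)^2}{2(d+1)}} .
\end{equation}
Thus $F=M^{23/20}$ for $d=4$, and $F=M^{19/12}$ for $d=5$.

\medskip\noindent\textbf{Step 5: Combine the estimates.}

The weights $\omega_0$ and $\omega_\delta$ are constant on boxes. By
\eqref{S1} it is enough to test them against a block solution $u$.

\smallskip
\emph{The weights $\omega_\delta$.} For dyadic $P$, consider the slices
in which the support of $\omega_\delta$ has between $P$ and $2P$ boxes.
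Suppose that there are $J\ge1$ of them. Lemma~\ref{wave} gives
$\delta J^{1/q}P^{1/r}\lesssim1$. The pairs $(q,r)=(9,\frac94)$ and
$(\frac{13}5,\frac{13}4)$ are allowed for $d\ge5$, so
\[
P\lesssim\delta^{-9/4},\qquad JP^{4/5}\lesssim\delta^{-13/5}.
\]
The first inequality gives the $L^\infty L^1$ bound. Now apply
\eqref{S2}, use $M^{-1}\le\delta^{5/3}$, and sum over $P$:
\[
\iint\omega_\delta|u|^2\lesssim
M^{\frac d2-2}\delta^{1-C\e}\big(\delta^{-9/10}+\delta^{5/3-13/5}\big)
\lesssim M^\gamma\delta^{1/20}.
\]
The support of $\omega_\delta$ has $O(\delta^{-5})$ boxes. So
\eqref{S2b} bounds the same integral by
$O(M^\gamma\delta^{-4}\eta^{1/10})$. A weighted geometric mean of the
two bounds gives $M^\gamma(\delta\eta)^c$.

\smallskip
\emph{The weight $\omega_0$ for $d\ge6$.} Lemma~\ref{wave} gives
$\|w^*\|_p\lesssim M^{1/2}$. By H\"older's inequality and \eqref{shell},
\[
\iint\omega_0|u|^2\lesssim M^\e\|\omega_0\|_{\frac{d+1}2}
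\le M^\e\|\omega_0\|_\infty^{\frac{d-5}{d-1}}\|w^*\|_p^{\frac4{d-1}}
\lesssim M^{\gamma-\frac{3(d-5)}{5(d-1)}+\e}.
\]

\smallskip
\emph{The weight $\omega_0$ for $d\le5$.} For dyadic
$1\le\alpha\lesssim M^{d/2}$, let $E_\alpha$ be the subset of
$[0,1)\times\T^d$ where $\alpha<|u|\le2\alpha$. By \eqref{shell},
$|E_\alpha|\lesssim M^\e\alpha^{-p}$. By \eqref{S4}, Step 3 applies to
$E_\alpha$ with $\rho=\min\{1,CM^\e F\alpha^{-2}\}$.

By \eqref{locconst}, the estimate \eqref{S3} also holds for $W^*$. For
a $2$-atom we have $(w^*)^2\le\sum_k(W_k^*)^2$, and for a $3$-atom we
have $w^*\lesssim M^{d/2}$. So (V2) yields
$\|w^*\|_{L^2(E_\alpha)}\lesssim M^\e\rho^{1/(d+1)}$. By
Cauchy--Schwarz,
\begin{equation}\label{level}
\iint_{E_\alpha}w^*|u|^2\lesssim
M^\e\alpha^{\frac{d-3}{d-1}}\min\{1,F\alpha^{-2}\}^{\frac1{d+1}} .
\end{equation}
Taking $\rho=1$ shows in the same way that the set $\{|u|\le1\}$
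contributes $O(M^\e)$.

If $d=3$, the right side of \eqref{level} is at most $M^\e$. If $d=4$,
it is largest at $\alpha=F^{1/2}$, where it equals
$M^\e F^{1/6}=M^{23/120+\e}$. Summing over $\alpha$ settles these two
cases.

If $d=5$, the right side is at most $M^\e(\alpha F)^{1/6}$. This is
$O(M^{1/2-c})$ for $\alpha\le M^{1.41}$, because
$1.41+\frac{19}{12}<3$. For the larger values of $|u|$ we use $p=3$:
\[
\iint_{\{|u|>M^{1.41}\}}\omega_0|u|^2\le
M^{1.9}M^{-1.41}\|u\|_3^3\lesssim M^{0.49+\e}.
\]
Since $\gamma=\frac12$ here, Proposition~\ref{prop:weights} follows.

\section{Proof of the weighted shell-type estimate}\label{sec:proof}

\noindent\textbf{Step 1: Orthogonality of the blocks.}

Choose a Schwartz function $\phi\ge0$ on $\R^{1+d}$ that is at least
one on a large ball and has Fourier support in the unit ball. Put
$\phi_M:=M^{d+1}\phi(M\cdot)$. If $\omega$ is constant on boxes, then
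$\omega\lesssim\omega*\phi_M$.

Split $e^{it\Delta}f=\sum_bu_b$ according to a grid of cubes and a grid
of energy intervals. The integral of
$(\omega*\phi_M)u_b\overline{u_{b'}}$ vanishes unless both the cubes and
the intervals are within distance $M$. This leaves $O(1)$ indices $b'$
for each $b$. Hence
\[
\iint\omega|e^{it\Delta}f|^2\lesssim
\sum_b\int\phi_M(z)\iint\omega\,|u_b(\cdot+z)|^2\,dz .
\]
A translate of a block solution is a block solution, so \eqref{S1}
follows.

\medskip\noindent\textbf{Step 2: The circle-method estimate.}

We need a bound for the number of rational differences between slices.
It is a form of Bourgain's divisor argument from \cite{B89,B93}.

\begin{lemma}\label{divisor}
Let $\mathcal N_Q(y)$ be the number of integer pairs $(a,q)$ with
$1\le q\le2Q$ and $|y-a/q|\le C/M$. Fix $\beta>0$, and let
$t_1,\dots,t_J$ be distinct points of $M^{-1}\Z\cap[0,1]$. Then the
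matrix $\big(\mathcal N_Q(\beta(t_i-t_{i'}))\big)_{i,i'}$ has norm
$O(Q^{1+\e}J^\e+Q^2J/M)$.
\end{lemma}

\begin{proof}
Take a Schwartz function $\psi\ge\mathbf 1_{[-C,C]}$ such that
$\widehat\psi(\xi)=\int\psi(y)e(-y\xi)\,dy$ is supported in $[-1,1]$.
By Poisson summation,
\[
\mathcal N_Q(y)\le\sum_{q\le2Q}\sum_{a\in\Z}\psi\big(M(y-a/q)\big)
=\sum_{q\le2Q}\frac qM\sum_{q\mid m}\widehat\psi(m/M)e(my).
\]
It suffices to test the matrix on unit vectors with entries $c_i\ge0$.
Put $S(m):=\sum_ic_ie(m\beta t_i)$, and let $d_Q(m)$ count the
$q\le2Q$ that divide $m$. The quadratic form is
\[
\lesssim\frac QM\sum_{|m|\le M}d_Q(m)|S(m)|^2 .
\]
We have $|S(m)|^2\le J$, and the large sieve gives
$\sum_{|m|\le M}|S(m)|^2\lesssim M$. The term $m=0$ contributes
$O(Q^2J/M)$. For an integer $\nu\ge2$, the divisor bound gives
\[
\sum_{0<|m|\le M}d_Q(m)^\nu\le\sum_{q_1,\dots,q_\nu\le2Q}
\frac{2M}{\operatorname{lcm}(q_1,\dots,q_\nu)}\lesssim_\nu MQ^\e .
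\]
By H\"older's inequality, the terms $m\ne0$ contribute
$O(Q^{1+\e}J^{1/\nu})$. Take $\nu\ge1/\e$.
\end{proof}

We prove \eqref{S2} by the $TT^*$ method. Fix a point $k_0$ of the
block. Let $G$ be the kernel of $e^{it\Delta}$ with the multiplier
$\prod_j\varphi((k_j-k_{0,j})/M)$. By Galilean invariance,
$\|G(t)\|_\infty\lesssim g_M(t)$. The left side of \eqref{S2} is at
most the norm on $L^2L^2$ of
$v\mapsto\mathbf 1_E\,G*(\mathbf 1_Ev)$.

Between times $t'$ and $t$, this operator has spatial norm
$O(\min\{1,PM^{-d}g_M(t-t')\})$. Let $t_i$ be the initial times of the
slices that meet $E$. By Schur's test on each pair of slices, it is
enough to bound the matrix with entries
\[
\int_{|t-(t_i-t_{i'})|\le1/M}\min\{1,PM^{-d}g_M(t)\}\,dt .
\]
Insert \eqref{weyl}. For any $\sigma\in(\frac25,1]$, a single fraction
with $Q\le q<2Q$ contributes
\[
\lesssim\int_\R\min\{1,PQ^{-5/2}(1+M^2|y|)^{-5/2}\}\,dy
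\lesssim_\sigma M^{-2}(PQ^{-5/2})^\sigma .
\]
For each $j$, at most $\mathcal N_Q(\beta_j(t_i-t_{i'}))$ such
fractions occur. Apply Lemma~\ref{divisor}, taking $\sigma=\frac25+\e$
for its first term and $\sigma=\frac45+\e$ for its second. Both sums
over $Q$ converge, and we obtain \eqref{S2}.

For \eqref{S2b}, let $X$ be the block and put $v:=k_0/|k_0|$. As in
\cite{Wang}, the identity
\[
2k_0\cdot(k-k_0)=|k|^2-|k_0|^2-|k-k_0|^2
\]
places $X$ in the strip $|v\cdot(k-k_0)|\lesssim M\eta$. Consider the
block solution $\widetilde u$ whose Fourier coefficients on $X$ are all
equal. It satisfies $|\widetilde u|^2\gtrsim\#X$ on the set
\[
0\le t\le c/M,\qquad|x\cdot v|\le c/(M\eta),\qquad
|x-(x\cdot v)v|\le c/M .
\]
Apply \eqref{S2} to this set, with $J=1$ and $P\sim\eta^{-1}$. We get
$\#X\cdot PM^{-d-1}\lesssim M^{-2}P^{9/10}$. Since
$\|u\|_\infty^2\lesssim\#X$, this proves \eqref{S2b}.

\medskip\noindent\textbf{Step 3: Weighted decoupling for the cone.}

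The estimate \eqref{S3} is a periodic, conical version of an inequality
of Carbery--Iliopoulou--Wang \cite{CIW}, which rests on the refined
decoupling of \cite{GIOW}. We derive it directly from ordinary
decoupling.

By symmetry, assume that the frequencies of $W$ have $\xi_d\ge0$. Put
\[
a:=|\xi|+\xi_d\sim M,\qquad\zeta:=\xi'/a\in[-1,1]^{d-1},\qquad
y_\pm:=(x_d\pm t)/2 .
\]
Then $x\cdot\xi-t|\xi|=a(y_-+x'\cdot\zeta-y_+|\zeta|^2)$. For a cube
$\vartheta$ with center $\zeta_0$ and side $2\kappa$, let $W_\vartheta$
be the part of $W$ with $\zeta\in\vartheta$. For $z=(t,x)$, define
\[
A_\vartheta z:=M\big(y_-+x'\cdot\zeta_0-y_+|\zeta_0|^2,\
\kappa(x'-2y_+\zeta_0),\ \kappa^2y_+\big).
\]
The frequencies of $W_\vartheta\circ A_\vartheta^{-1}$ lie on the fixed
truncated cone
$\{b(1,\zeta,-|\zeta|^2):b\sim1,\ \zeta\in[-1,1]^{d-1}\}$. Also,
$|A_{\vartheta'}z|\lesssim|A_\vartheta z|$ whenever
$\vartheta'\subset\vartheta$.

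Fix a large integer $m$ and put $K:=\lceil M^{1/(2m)}\rceil$. Starting
from $[-1,1]^{d-1}$, divide each cube into $K^{d-1}$ children, and do
this $m$ times. Let $\pi_\vartheta$ be the probability density
proportional to $(1+K^{-2}|A_\vartheta z|)^{-20d}$. The local form of
the $\ell^2$ decoupling theorem for the cone \cite[Theorem 1.2]{BD}
states that, pointwise,
\begin{equation}\label{onestep}
(|W_\vartheta|^p*\pi_\vartheta)^{2/p}\le C_\e K^\e
\sum_{\vartheta'\text{ child of }\vartheta}
(|W_{\vartheta'}|^p*\pi_\vartheta)^{2/p}.
\end{equation}
By Minkowski's inequality, \eqref{onestep} remains true with
$\pi_\vartheta*\pi$ in place of $\pi_\vartheta$, for any probability
measure $\pi$. Define
\[
\Phi(f,\pi):=\iint_{\R\times\T^d}(|f|^p*\pi)^{2/p}\,
(\mathbf 1_E*\pi)^{2/(d+1)} .
\]
The two exponents add up to one, so H\"older's inequality gives
$\Phi(f,\pi)\le\Phi(f,\pi*\pi')$. We start with the Dirac mass and
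alternate this inequality with \eqref{onestep}. After $m$ steps,
\[
\iint_E|W|^2\le(C_\e K^\e)^m\sum_\vartheta\Phi(W_\vartheta,\Pi_\vartheta).
\]
Here $\vartheta$ runs over the last generation, and $\Pi_\vartheta$ is
the convolution of the densities of its $m$ ancestors.

Let $\nu_\vartheta$ and $\widetilde\nu_\vartheta$ be the probability
densities proportional to $(1+|A_\vartheta z|)^{-10d}$ and
$(1+|A_\vartheta z|)^{-d-2}$. We have
$\int(1+|A_\vartheta z|)^{10d}\,d\Pi_\vartheta\lesssim_mK^{20d}$. Hence
$\Pi_\vartheta*\nu_\vartheta\lesssim_mK^{20d}\nu_\vartheta$, and
\[
\Phi(W_\vartheta,\Pi_\vartheta)\lesssim_m
K^{20d}\,\Phi(W_\vartheta,\nu_\vartheta).
\]
Since $W_\vartheta\circ A_\vartheta^{-1}$ has bounded frequencies,
\[
|W_\vartheta(z-z')|^2\lesssim(1+|A_\vartheta z'|)^{d+2}
(|W_\vartheta|^2*\widetilde\nu_\vartheta)(z).
\]
It follows that
$(|W_\vartheta|^p*\nu_\vartheta)^{2/p}\lesssim
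|W_\vartheta|^2*\widetilde\nu_\vartheta$. At each time, the right side
has integral $\|W_\vartheta(0)\|_2^2$ over $\T^d$.

In the last generation $\kappa\sim_mM^{-1/2}$. So
$\{|A_\vartheta z|\le1\}$ is comparable to a plank with direction
$\theta=(2\zeta_0,1-|\zeta_0|^2)/(1+|\zeta_0|^2)$. Cover $\R^{1+d}$ by
translates of this plank, and recall that $0\le t<1$ on $E$. This gives
$\mathbf 1_E*\nu_\vartheta\lesssim_m\rho(1+|t|)^{-5d}$. Therefore
\[
\Phi(W_\vartheta,\nu_\vartheta)\lesssim_m
\rho^{2/(d+1)}\|W_\vartheta(0)\|_2^2 .
\]
Summing over $\vartheta$ and taking $m$ large proves \eqref{S3}.

\medskip\noindent\textbf{Step 4: Lattice points on a sphere inside a
tube.}

We use Andrews' theorem \cite{And}: a $j$-dimensional convex lattice
polytope of volume $V$, measured in units of the covolume, has
$O_j(V^{(j-1)/(j+1)})$ vertices.

\begin{lemma}\label{count}
Let $d\ge3$, $r\ge2$, $R\gtrsim r^2$ and $|\theta|=1$. Let $X$ be a
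subset of a translate of $\Lambda$ on which $||k|^2-R^2|\lesssim1$.
Suppose that $X$ lies in a tube parallel to $\theta$, of radius $O(r)$
and length $O(r^2)$. Then
\[
\#X\lesssim r^{\frac12+\frac{(d-1)^2}{d+1}+\e}.
\]
\end{lemma}

\begin{proof}
After splitting $X$ into $O(1)$ parts, we may assume that
$k\cdot\theta$ has constant sign, and that $|k|^2$ varies by less than
the smallest squared length of a nonzero vector of $\Lambda$. Then
$k\cdot(k'-k)<0$ for distinct $k,k'\in X$. Thus each point of a subset
of $X$ is a vertex of the convex hull of that subset.

For $k,k'\in X$, the components orthogonal to $\theta$ differ by
$O(r)$. Hence
\begin{equation}\label{axial}
|(k\cdot\theta)^2-(k'\cdot\theta)^2|\lesssim Rr .
\end{equation}
Put $X_i:=\{k\in X:ir\le k\cdot\theta<(i+1)r\}$. By \eqref{axial}, the
indices of the nonempty $X_i$ lie in an interval of length $O(g)$,
where $g:=\min\{r,(R/r)^{1/2}\}$. Choose $k_i\in X_i$. Then $X_i-k_i$
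lies in the symmetric convex body
\[
\mathcal K_i:=\{m:\ |m|\le Cr,\ |m\cdot k_i|\le Cr^2\}.
\]
Put $n_i:=\#(\mathcal K_i\cap\Lambda)$, and let $H$ be the span of
$X_i-k_i$. By van der Corput's form of Minkowski's theorem, the volume
of $\mathcal K_i\cap H$ is $O(n_i)$ times the covolume of
$\Lambda\cap H$. Andrews' theorem in $H$ gives
\[
\#X_i\lesssim n_i^{(d-1)/(d+1)}.
\]

Fix an index $i_0$ and put $v:=k_{i_0}/|k_{i_0}|$. If
$|v\cdot\theta|\ge\frac12$, then \eqref{axial} leaves $O(1)$ indices.
Since $n_i\lesssim r^{d-1}$, the lemma follows in this case.

Suppose that $|v\cdot\theta|<\frac12$. We have
$k_i=k_{i_0}+(i-i_0)r\theta+O(r)$, so $m\in\mathcal K_i$ implies
\[
|m\cdot k_{i_0}+(i-i_0)r\,m\cdot\theta|\lesssim r^2 .
\]
Consequently $m$ belongs to $O(r/(1+|m\cdot\theta|))$ of the bodies
$\mathcal K_i$, and $|m\cdot v|\lesssim b:=1+gr^2/R$. There are
$O(r^{d-2}b)$ such lattice vectors with $m\cdot\theta$ in a given unit
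interval. Hence $\sum_in_i\lesssim r^{d-1}b\log r$. By H\"older's
inequality,
\[
\#X\lesssim r^{\frac{(d-1)^2}{d+1}+\e}\,
(gb)^{\frac2{d+1}}\,b^{\frac{d-3}{d+1}} .
\]
Finally, $gb\lesssim r$ and $b\lesssim r^{1/2}$. So the product of the
last two factors is $O(r^{1/2})$.
\end{proof}

Let $\mathsf T$ be a plank with direction $\theta$. Majorize
$|\mathsf T|^{-1}\mathbf 1_{\mathsf T}$ by a function of integral
$O(1)$ whose Fourier transform is supported where
\[
|\xi|\le M,\qquad|\xi-(\xi\cdot\theta)\theta|\le M^{1/2},\qquad
|\tau+\xi\cdot\theta|\le1 .
\]
Expand $|u|^2$ and integrate against this function. A frequency $k$
interacts only with those $k'$ that lie in a tube of radius $M^{1/2}$
and length $2M$ around $k$, and that satisfy
\[
\big||k'-\theta/2|^2-|k-\theta/2|^2\big|\le1 .
\]
Apply Lemma~\ref{count} to $\Lambda-\theta/2$, with $r=M^{1/2}$ and
$R=|k-\theta/2|\sim N$. There are $O(M^\e F)$ such $k'$, and Schur's
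test gives \eqref{S4}. This completes the proofs of
Proposition~\ref{prop:weights} and Theorem~\ref{weighted}.

\section{Function spaces and trilinear estimates}\label{sec:tri}

On $\R^d$, Kato and Tsugawa \cite{KaT} intersect $V^2_S$ with the
endpoint Strichartz space. We replace the latter by a family of
weighted $L^2$ spaces.

Let $B\ge2$. We say that a weight $\omega$ is
\emph{$(N,B)$-admissible} if $h_N(\omega)\le1$ and at least one of the
following holds:
\[
\text{(a)}\ \ \|\omega\|_\infty\le B;\qquad\qquad
\text{(b)}\ \ d\ge5\ \text{ and }\ \|\omega\|_{L^\infty L^1}\le BN^{2-d}.
\]
For $u$ with spatial frequencies in $\mathcal A_N$, define
\[
\|u\|_{S_N}:=\|u\|_{V^2_S}+
\sup_{\omega,B}\frac{\|\omega^{1/2}u\|_{L^2L^2}}{\log B},
\]
where $\omega$ ranges over the $(N,B)$-admissible weights. Every
$2$-atom with frequencies in $\mathcal A_N$ has norm $O(1)$. Let $S^s$
and $\mathcal W^l$ be the Banach spaces of functions in
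$C([0,T];H^s)$ and $C([0,T];H^l)$ with finite norms
\[
\|u\|_{S^s}^2:=\sum_NN^{2s}\|u_N\|_{S_N}^2,\qquad
\|w\|_{\mathcal W^l}^2:=\sum_MM^{2l}\|w_M\|_{V^2_W}^2 .
\]
We write
\[
\mathcal I_SF:=\int_0^te^{i(t-t')\Delta}F(t')\,dt',\qquad
\mathcal I_WF:=\int_0^te^{-i(t-t')|D|}F(t')\,dt'.
\]
Let $\widetilde P_N$ be a smooth Littlewood--Paley multiplier supported
in $\mathcal A_N$, with $\widetilde P_NP_N=P_N$. All constants below
are uniform in $T\le1$.

\begin{lemma}\label{retarded}
If $\omega$ is $(N,B)$-admissible and $\omega'$ is
$(N,B')$-admissible, then
\[
\|\omega^{1/2}\,\mathcal I_S\widetilde P_N\,\omega'^{1/2}\|
_{L^2L^2\to L^2L^2}\lesssim\log B\,\log B' .
\]
\end{lemma}

\begin{proof}
As in \cite{KT}, we decompose according to the size of $t-t'$. Take the
Whitney decomposition of $\{t'<t\}$ into squares $I\times I'$. Here
$I,I'$ are dyadic intervals of the same length $\mu\le1$, and
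$\mu\le t-t'\le4\mu$ on $I\times I'$. Each interval occurs $O(1)$
times. So the part of the operator at scale $\mu$ has norm
$O(a_\mu)$, where $a_\mu$ is the largest norm of a single piece.

Each piece factors through $L^2(\T^d)$. Since
$h_N(\omega),h_N(\omega')\le1$, we get $a_\mu\lesssim1$. If $\omega$
satisfies (a), the same factorization gives $a_\mu\lesssim(B\mu)^{1/2}$,
and similarly for $\omega'$. If both weights satisfy (b), we pass
through $L^2L^1\to L^2L^\infty$ and use \eqref{gdyadic}:
\[
a_\mu\lesssim(BB')^{1/2}\big(\min\{\mu N^2,(\mu N^2)^{-1}\}+\mu\big).
\]
In every case $\sum_\mu a_\mu\lesssim\log(BB')$.
\end{proof}

\begin{lemma}\label{duhamel}
If $F=P_NF\in L^1L^2$, then
\[
\|\mathcal I_SF\|_{S_N}\lesssim
\sup_{\|v\|_{S_N}\le1}\Big|\iint F\overline v\Big|,\qquad
\|\mathcal I_WF\|_{V^2_W}\lesssim
\sup_{\|v\|_{V^2_W}\le1}\Big|\iint F\overline v\Big| .
\]
In particular,
$\|\mathcal I_SF\|_{S^s}+\|\mathcal I_WF\|_{\mathcal W^s}
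\lesssim\|F\|_{L^1H^s}$ for every $F\in L^1H^s$.
\end{lemma}

\begin{proof}
By $\ell^2$ duality, the two $V^2$ norms are controlled by testing $F$
against $2$-atoms. Now let $\omega$ be $(N,B)$-admissible and
$\|g\|_{L^2L^2}=1$. Then
\[
\iint\omega^{1/2}(\mathcal I_SF)\,\overline g=\iint F\overline v,
\qquad
v:=\int_t^Te^{i(t-t')\Delta}\widetilde P_N(\omega^{1/2}g)(t')\,dt' .
\]
Since $h_N(\omega)\le1$, the increment of $e^{-it\Delta}v$ over an
interval $I$ has norm $O(\|g\|_{L^2(I\times\T^d)})$. So
$\|v\|_{V^2_S}\lesssim1$. The adjoint form of Lemma~\ref{retarded} then
gives $\|v\|_{S_N}\lesssim\log B$.
\end{proof}

Put $\ell(N,L):=\log(2+\min\{L,N/L\})$.

\begin{prop}\label{tri}
Let $w=P_Mw$ and $L\le N$. Suppose that $\|w\|_{V^2_W}$, $\|u\|_{S_N}$
and $\|v\|_{S_L}$ are at most one. Then
\begin{align}
\Big|\iint wu\overline v\Big|&\lesssim M^\gamma\eta^c
&&\text{if }N<2^{12}L,\label{T1}\\
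\Big|\iint wu\overline v\Big|&\lesssim N^{-1}L^{\gamma+1}\ell(N,L)
&&\text{if }N\ge2^{12}L.\label{T2}
\end{align}
The same bounds hold with $\overline w$ in place of $w$. The integral
vanishes unless $M\lesssim N$ in the first case, and unless $M\sim N$
in the second.
\end{prop}

\begin{proof}
For \eqref{T1}, by Cauchy--Schwarz it suffices to show that
$\iint w^*|u|^2\lesssim M^\gamma\eta^c$, and likewise for $v$. Divide
each weight in Proposition~\ref{prop:weights} by the bound given there
for $h_N$.

The normalized $\omega_0$ satisfies (a) with $B\lesssim M^C$. The
normalized $\omega_\delta$ is admissible with
$B\lesssim(\delta\eta)^{-C}$. Indeed, if $N\ge M^2$, then
$M\lesssim\eta^{-1}$ and (a) holds. If $N<M^2$, then
$N/M\lesssim\eta^{-1}$ and (b) holds, because
$M^{-d/2-\gamma}=M^{2-d}$. The factors $\log^2B$ are absorbed by the
gains $M^{-c}$ and $(\delta\eta)^c$. Summing over $\delta$ gives
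\eqref{T1}.

We turn to \eqref{T2}. Divide $\T^d$ into $L^d$ congruent cells, and
let $m_Lu(t)^2$ be the largest average of $|u(t)|^2$ over a cell. We
claim that, for all $L\le N$,
\begin{equation}\label{cells}
\|m_Lu\|_{L^2_t}\lesssim L^{\gamma+1}\ell(N,L)\|u\|_{S_N}.
\end{equation}
Let $\omega(t,\cdot)$ be the $L^1$-normalized indicator of a maximizing
cell. The argument of Step 1, in the space variable only, reduces
$h_N(\omega)$ to data with frequencies in a cube of side $L$. The
$TT^*$ method then gives $h_N(\omega)\lesssim\int_{-1}^1g_L$. Normalize
$\omega$ using \eqref{gL1}. It satisfies (a) with $B\lesssim L^d$. If
$d\ge5$, it also satisfies (b) with $B\lesssim(N/L)^{d-2}$. This proves
\eqref{cells}; for $d=3,4$ the factor $\log B$ is absorbed because
$\gamma>0$.

Since $v$ has frequencies $O(L)$, we have
$\|v(t)\|_\infty\lesssim m_Lv(t)$. So \eqref{cells} with $N=L$ gives
\begin{equation}\label{L2Linfty}
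\|v\|_{L^2L^\infty}\lesssim L^{\gamma+1}\|v\|_{S_L}.
\end{equation}

Let $\Pi$ be a smooth cutoff in the time frequency, equal to one on
$|\tau|\le2^{-8}N^2$ and supported in $|\tau|\le2^{-7}N^2$. Let $\Pi'$
be the same cutoff at four times this scale. Then
\[
\iint wu\overline v=\iint wu\,\overline{(1-\Pi)v}
+\iint\big((1-\Pi)w\big)\,u\,\overline{\Pi v}
+\iint(\Pi w)(\Pi'u)\,\overline{\Pi v}.
\]
By (V3), each of $(1-\Pi)v$, $(1-\Pi)w$ and $\Pi'u$ has $L^2L^2$ norm
$O(N^{-1})$. The last two integrals are therefore
$O(N^{-1}L^{\gamma+1})$, by \eqref{L2Linfty}. In the first integral we
may replace $wu$ by $\phi_L*(wu)$, where $\phi_L$ is the kernel of a
smooth spatial cutoff to frequencies $O(L)$. By Cauchy--Schwarz,
\[
|\phi_L*(wu)|^2\le(|\phi_L|*|w|^2)(|\phi_L|*|u|^2).
\]
So $\|\phi_L*(wu)(t)\|_2\lesssim\|w(t)\|_2\,m_Lu(t)$, and \eqref{cells}
completes the proof.
\end{proof}

\begin{coro}\label{bil}
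Suppose that $\sigma\le\min\{s,\,l+1,\,s+l-\gamma\}$, that $s+l>-1$,
and that $(\sigma,s)\ne(l+1,\gamma+1)$. Then
\begin{equation}\label{B1}
\|\mathcal I_S((\re w)u)\|_{S^\sigma}\lesssim
\|w\|_{\mathcal W^l}\|u\|_{S^s}.
\end{equation}
If $s>0$, $2s-l\ge\gamma+1$ and $l<s$, then
\begin{equation}\label{B2}
\|\mathcal I_W|D|(u\overline v)\|_{\mathcal W^l}\lesssim
\|u\|_{S^s}\|v\|_{S^s}.
\end{equation}
The condition $l<s$ is not needed for the part of $u\overline v$ in
which the two dyadic frequencies have ratio less than $2^{12}$.
\end{coro}

\begin{proof}
Apply Lemma~\ref{duhamel} and Proposition~\ref{tri} to the dyadic
pieces, and insert the Sobolev weights. Put
\[
\Sigma(N):=\sum_{L\le N}L^{\gamma+1-s}\ell(N,L).
\]
This sum is $O(1)$ if $s>\gamma+1$, $O(\log^2(2N))$ if $s=\gamma+1$,
and $O(N^{\gamma+1-s})$ if $s<\gamma+1$.

There are three interactions in \eqref{B1}. If the input and output
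Schr\"odinger frequencies are both comparable to $N$, the coefficient is
\[
N^{\sigma-s}\sum_{M\lesssim N}M^{\gamma-l}\eta^c\lesssim
N^{\sigma-s}\max\{1,N^{\gamma-l}\}\le1 .
\]
The factor $\eta^c$ is what allows $l=\gamma$ here. If the output
frequency $N$ is much larger than that of $u$, the coefficient is
$N^{\sigma-l-1}\Sigma(N)\lesssim1$. If the output frequency $L$ is much
smaller than the input frequency $N$, the coefficient is
\[
L^{\sigma+\gamma+1}N^{-1-s-l}\ell(N,L)\le(L/N)^{1+s+l}\log(2+N/L),
\]
which is summed by Schur's test.

In \eqref{B2}, comparable input frequencies $N$ and output frequency
$M\lesssim N$ give the coefficient
$M^{l+1+\gamma}N^{-2s}\le(M/N)^{2s}$. Separated input frequencies give
$N^{l-s}\Sigma(N)\lesssim1$.
\end{proof}

\section{Proof of well-posedness in $\mathcal R(\gamma)$}\label{sec:lwp}

We prove that \eqref{Z1} is analytically well-posed for every
$(s,l)\in\mathcal R(\gamma)$. This gives the positive part of
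Theorem~\ref{main}. It also gives Theorem~\ref{low}, on taking $\gamma$
close to $\gamma_d$. There are three cases.

\subsection{$\boldsymbol{l<s<l+1}$}

Put $\mathcal X^{s,l}_T:=S^s\times\mathcal W^l$. For $U=(u,w)$, the
system reads $U=U^0+\mathcal B(U,U)$. Here $U^0$ is the free evolution
of the datum, and $\mathcal B$ is symmetric and real-bilinear. By
Corollary~\ref{bil}, $\mathcal B$ is bounded on $\mathcal X^{s,l}_T$.
We claim that, for each fixed $U\in\mathcal X^{s,l}_T$,
\begin{equation}\label{small}
\|\mathcal B(U,\cdot)\|_{\mathcal X^{s,l}_{T'}\to\mathcal X^{s,l}_{T'}}
\longrightarrow0\qquad\text{as }T'\to0 .
\end{equation}
Finite dyadic sums are dense, so we may assume that $U$ has frequencies
at most $K$. Split the second argument at a frequency $K'\gg K$. By the
$L^1H^s$ bound in Lemma~\ref{duhamel}, the low part contributes
$O_{K'}(T')$. The product of the wave component of $U$ with the high
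Schr\"odinger part contributes $O_K(T')$ for the same reason. By
\eqref{T2}, the remaining terms contribute
$O_K(K'^{\,s-l-1}+K'^{\,l-s})$. This proves \eqref{small}.

Let $U_*$ be the free evolution of a given datum, and write $U=U_*+Y$.
The equation becomes
\[
Y=(U^0-U_*)+\mathcal B(U_*,U_*)+2\mathcal B(U_*,Y)+\mathcal B(Y,Y).
\]
By \eqref{small}, the right side is a contraction on a small ball when
$T$ is small and the datum is close to the given one. The analytic
implicit function theorem shows that $Y$ depends analytically on the
datum.

If $U,U'\in\mathcal X^{s,l}_T$ are solutions with the same datum, then
$U-U'=\mathcal B(U+U',U-U')$. By \eqref{small} they agree for a short
time. The argument can be restarted at any time, so they agree on
$[0,T]$.

\subsection{$\boldsymbol{l+1\le s\le l+2}$}

We gain regularity by differentiating the Schr\"odinger equation in
time, as in \cite{OT}. Put $\sigma:=s-2$. Since
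$(s,l)\ne(\gamma+2,\gamma)$, we have $\sigma<2l-\gamma$. So we can
choose $s'\in(l+\frac12,l+1)$ with $\sigma<s'+l-1-\gamma$. The first
case gives a unique solution in $\mathcal X^{s',l}_T$. It remains to
show that $u$ is an analytic function of the datum with values in
$C([0,T];H^s)$.

We have $l\ge\frac d2-2$, $s\le l+2$ and
$(s,l)\ne(\frac d2,\frac d2-2)$. The Sobolev product estimate therefore
gives
\begin{equation}\label{product}
\|nf\|_{H^{r-2}}\lesssim\|n\|_{H^l}\|f\|_{H^r},\qquad r\in\{s',s\}.
\end{equation}
Thus $v_0:=i(\Delta u_0-n(0)u_0)\in H^\sigma$. Consider the linear
equation
\begin{equation}\label{vdot}
v=e^{it\Delta}v_0-i\mathcal I_S(nv)-i\mathcal I_S((\partial_tn)u),
\qquad\partial_tn=|D|\im w .
\end{equation}
The last term lies in $S^\sigma$, by \eqref{B1} with exponents
$(\sigma,s',l-1)$. Also by \eqref{B1}, the operator
$v\mapsto\mathcal I_S(nv)$ is bounded on $S^\sigma$ and on $S^{s'}$. As
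in \eqref{small}, both norms are at most $\frac12$ after shrinking $T$
and the neighborhood of the datum. So \eqref{vdot} has a unique
solution $v\in S^\sigma$, which is analytic in the datum.

To see that $v=\partial_tu$, replace $w$ and $u_0$ by their projections
to frequencies at most $K$, and solve the linear Schr\"odinger equation
with this potential and datum. The solution is smooth in $x$, and its
time derivative solves the corresponding version of \eqref{vdot}. As
$K\to\infty$, these two functions converge to $u$ in $S^{s'}$ and to
$v$ in $S^\sigma$.

It follows that $(\kappa-\Delta+n(t))u=iv+\kappa u$ for every
$\kappa>0$, and the right side lies in $C([0,T];H^{s-2})$. By
\eqref{product} and the density of smooth functions, the norm of
$n(\kappa-\Delta)^{-1}$ on $H^{r-2}$ tends to zero as
$\kappa\to\infty$, uniformly for $n$ in a compact subset of $H^l$. Fix
$\kappa$ large and shrink the neighborhood once more. Then
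$\kappa-\Delta+n(t):H^r\to H^{r-2}$ is inverted by a Neumann series for
both values of $r$, and the two inverses agree on $H^{s-2}$. Hence
\[
u=(\kappa-\Delta+n)^{-1}(iv+\kappa u)\in C([0,T];H^s),
\]
with analytic dependence on the datum.

\subsection{$\boldsymbol{l-1\le s\le l}$}

Put $y:=s+1-l\in[0,1]$. By \eqref{region} and \eqref{gamma},
\[
s\ge\gamma+2-y\ge\tfrac d2-y,\qquad\text{and}\qquad
s>\tfrac d2\ \text{ if }y=0 .
\]
Suppose first that $y>0$, and put $\e:=y/10$. The first case gives a
unique solution in $\mathcal X_T^{s,s-\e}$. We show that
$\mathcal I_W|D||u|^2$ is a sum of bounded multilinear expressions in
this solution, with values in $C([0,T];H^l)$.

Comparable frequencies are covered by the last sentence of
Corollary~\ref{bil}. For the other terms we use a normal form, as in
\cite{BGHN}. We treat $\sum_{N\ge2^{12}L}u_N\overline{u_L}$; its
conjugate is handled in the same way. Let $\Omega(f,g)$ be the sum over
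$N\ge2^{12}L$ of the products $f_N\overline{g_L}$ with the bilinear
multiplier
\[
\frac{|\xi_1-\xi_2|}{|\xi_1|^2-|\xi_2|^2-|\xi_1-\xi_2|}.
\]
On each dyadic piece this is a smooth symbol of size $N^{-1}$ at scale
$N$. Therefore
\begin{equation}\label{Omega}
\|\Omega(f_N,g_L)\|_2\lesssim N^{-1}\|f_N\|_2\|g_L\|_\infty .
\end{equation}
Since $N^{-y}\sum_{L\le N}L^{d/2-s}\lesssim1$, Bernstein's inequality
shows that $\Omega$ maps $H^s\times H^s$ to $H^l$. This remains true
when $y=0$. By \eqref{Z1},
\begin{equation}\label{NF}
|D|\sum_{N\ge2^{12}L}u_N\overline{u_L}
=(i\partial_t-|D|)\Omega(u,u)-\Omega(nu,u)+\Omega(u,nu).
\end{equation}
Under $\mathcal I_W$, the first term on the right gives boundary terms
in $C([0,T];H^l)$. It remains to bound the other two terms in $L^1H^l$.

Normalize the norms of $u$ and $w$ to be one. Since $s\ge\gamma+1$, the
estimate \eqref{L2Linfty} and Lemma~\ref{wave} give
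\begin{gather*}
\|u_N\|_{L^\infty L^2}\lesssim N^{-s},\qquad
\|u_N\|_{L^2L^\infty}\lesssim1,\\
\|n_M\|_{L^\infty L^2}\lesssim M^{\e-s},\qquad
\|n_M\|_{L^4L^4}\lesssim M^{\frac{d-1}4+\e-s}.
\end{gather*}
The last exponent is negative. By Bernstein's inequality,
\[
\|n_M\|_{L^4L^\infty}\lesssim M^{y-\frac14+\e}\le M^{y-\e}.
\]
In $P_N(nu)$, separate the frequencies $M\ll N$ of $n$ from the
frequencies $M\gtrsim N$. This gives
\begin{align*}
\|P_N(nu)\|_{L^2L^2}&\lesssim N^{y-\e-s}
+\sum_{M\gtrsim N}M^{\e-s}\log(2M)\lesssim N^{y-\e-s},\\
\|P_N(nu)\|_{L^1L^\infty}&\lesssim N^{y-\e}
+N^{\frac d4}\sum_{M\gtrsim N}M^{\frac{d-1}4+\e-s}\log(2M)
\lesssim N^{y-\e}\log(2N).
\end{align*}
By \eqref{Omega}, the parts of $\Omega(nu,u)$ and $\Omega(u,nu)$ at
frequency $N$ have $L^1H^l$ norm $O(N^{-\e}\log(2N))$. This is
summable, so the case $y>0$ is complete.

Finally, let $y=0$. Apply what we have just proved to the pair $(s,s)$.
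Then $n\in C([0,T];H^s)$, with analytic dependence on the datum. Since
$s>\frac d2$, the same holds for $nu$. Now \eqref{NF} and the bound
$\Omega:H^s\times H^s\to H^l$ finish the proof.

\section{Sharpness of the range}\label{sec:sharp}

The examples concentrate at one point for a time $N^{-2}$, so they do
not see the periodicity. Compare the Euclidean examples in \cite{CHN}
and the periodic ones in \cite{Kis}.

\begin{prop}\label{sharp}
Suppose that, for some $T>0$, the flow of \eqref{Z1} for smooth data
extends to a $C^2$ map from a neighborhood of the origin in
$H^s\times H^l$ to $C([0,T];H^s\times H^l)$. Then
$(s,l)\in\mathcal R(\frac d2-2)$.
\end{prop}

\begin{proof}
The second derivative of the flow at the origin is the second Picard
iterate. Hence, for trigonometric polynomials $f,g$ with $g$ real, and
for $0\le t\le T$,
\begin{align}
\big\|\mathcal I_S\big(\cos(t|D|)g\cdot e^{it\Delta}f\big)(t)\big\|_{H^s}
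&\lesssim\|g\|_{H^l}\|f\|_{H^s},\label{P1}\\
\big\|\mathcal I_W|D|\re\big(e^{it\Delta}g\cdot
\overline{e^{it\Delta}f}\big)(t)\big\|_{H^l}
&\lesssim\|g\|_{H^s}\|f\|_{H^s}.\label{P2}
\end{align}
Let $N$ be large, and take
\[
\widehat g(k)=N^{-d/2}\mathbf 1_{\{N\le|k|\le4N\}},\qquad
\widehat f(k)=(1+|k|)^{-2s}\mathbf 1_{\{|k|\le N/2\}},\qquad t=cN^{-2}.
\]
If $c$ is small, all the phases in the two Duhamel integrals are small.
For $2N\le|k|\le3N$, the $k$-th Fourier coefficient is then
$\gtrsim N^{-2-d/2}\|\widehat f\|_{\ell^1}$ in modulus in \eqref{P1},
and $\gtrsim N^{-1-d/2}\|\widehat f\|_{\ell^1}$ in \eqref{P2}. Put
\[
A_N:=\frac{\|\widehat f\|_{\ell^1}}{\|f\|_{H^s}}
\sim\Big(\sum_{|k|\le N/2}(1+|k|)^{-2s}\Big)^{1/2}.
\]
We obtain
\[
N^{s-l-2}A_N\lesssim1,\qquad N^{l-s-1}A_N\lesssim1 .
\]
Since $A_N\gtrsim1$, these force $l-1\le s\le l+2$. Since
$A_N\gtrsim N^{d/2-s}$, they force $l\ge\frac d2-2$ and
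$2s-l\ge\frac d2-1$. If $s=\frac d2$, then $A_N\sim(\log N)^{1/2}$,
which excludes $l=\frac d2-2$ and $l=\frac d2+1$.
\end{proof}

Proposition~\ref{sharp} and Section~\ref{sec:lwp} together prove
Theorem~\ref{main}.

\end{document}
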